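\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\W}{{\bf W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{From two-point functions to hydrodynamics\\ and large deviations on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
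\maketitle

\begin{abstract}
We give a short proof of the joint density-current law of large numbers and large deviation principle announced by Chen, Hinz and Teplyaev for the boundary-driven weakly asymmetric exclusion process on the Sierpinski gasket, with their normalizations and path space corrected. The resistance estimate, applied to a two-point function, replaces the moving particle lemma and the block estimates. Both theorems then follow from one compactness statement.
\end{abstract}

\heading{Exclusion process in an external field.}
Let $(V,E)$ be a finite connected graph with a boundary set $\partial V\subset V$, and let $\lambda_\pm(a)>0$ for $a\in\partial V$. Let $\vartheta$ be a function on oriented edges with $\vartheta(yx)=-\vartheta(xy)$. The \emph{boundary-driven exclusion process in the field $\vartheta$} is the Markov chain on $\{0,1\}^V$ generated by
\begin{align*}
(\cL_\vartheta f)(\eta)={}&\sum_{xy\in E}e^{(\eta(x)-\eta(y))\vartheta(xy)}\,[f(\eta^{xy})-f(\eta)]\\
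&+\sum_{a\in\partial V}[\lambda_-(a)\eta(a)+\lambda_+(a)(1-\eta(a))]\,[f(\eta^a)-f(\eta)].
\end{align*}
Here $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged, and $\eta^a$ is $\eta$ with the value at $a$ flipped. Each edge is counted once in such sums. The field may depend on time, and the weakly asymmetric process of \cite{CHT} is the case $\vartheta_t(xy)=H_t(y)-H_t(x)$. The reservoir densities are $\bar\rho_a=\lambda_+(a)/(\lambda_+(a)+\lambda_-(a))$.

\heading{Vector fields on the Sierpinski gasket and on its pre-fractal graphs.}
Let $K$ be the Sierpinski gasket, $\mu$ its self-similar probability measure and $V_0$ its three corners. An \emph{$N$-cell} is one of the $3^N$ copies of $K$ at scale $2^{-N}$. The corners and sides of the $N$-cells form the graph $\Gamma_N=(V_N,E_N)$, whose degrees are at most $4$. We set
\[
n_N=\tfrac32\,3^N=|V_N|-\tfrac32,\qquad r_N=\frac{5^N}{n_N},\qquad
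\cE_N(f)=r_N\sum_{xy\in E_N}[f(x)-f(y)]^2 .
\]
We fix $T>0$ and rates $\lambda_\pm$ on $\partial V=V_0$. Constants $C$ depend only on these data. The following standard facts are all that we use about $K$. See \cite{Kigami,Strichartz} for the first two, and \cite{CS,IRT,Strichartz} for the third.

\begin{itemize}
\item[(G1)] $\cE_N(f)$ increases to a limit $\cE(f)$. The space $\cF=\{f\in C(K):\cE(f)<\infty\}$ is a separable Hilbert space with $\|f\|_\cF^2=\cE(f)+\int f^2d\mu$, and $\cF_0=\{f\in\cF:f|_{V_0}=0\}$ is dense in $L^2(\mu)$. Each $f:V_N\to\mathbb R$ has a unique extension $\hat f$ that is harmonic in every $N$-cell, and $\cE(\hat f)=\cE_N(f)$. On an $N$-cell, $\hat f$ lies between its extreme corner values, and its $\mu$-mean is the mean of its corner values. For $f\in\cF$, the extensions of $f|_{V_N}$ converge to $f$ in $\cF$.

\item[(G2)] (\emph{Resistance estimate.}) If $x,y$ lie in one $m$-cell, then $|f(x)-f(y)|\le Cr_m^{-1/2}\cE(f)^{1/2}$.

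\item[(G3)] The Hilbert space $\cH$ of vector fields is the closed span of the elements $g\,\partial f$, $g\in C(K)$, $f\in\cF$, with $\la g\,\partial f,g'\partial f'\ra=\int gg'\,d\Gamma(f,f')$. Bounded Borel functions act on $\cH$ by multiplication, and $\partial\Phi(f)=\Phi'(f)\partial f$ for $\Phi\in C^1$. The energy measures $\Gamma(f,f')$ have no atoms. For an $N$-cell $S$, $F\in\cF$ and $f:V_N\to\mathbb R$,
\[
\Gamma(F,\hat f)(S)=r_N\sum_{xy\in E_N,\ xy\subset S}[F(y)-F(x)][f(y)-f(x)].
\]
\end{itemize}

As in \cite{IRT}, consider the piecewise harmonic fields $\sum_S\one_S\,\partial\hat f_S$, where $S$ runs over the $N$-cells and $f_S:V_N\to\mathbb R$. They form a subspace $\cH_N$ of dimension $2\cdot3^N$. These subspaces increase, and their union is dense by (G1) and (G3). Hence the orthogonal projections $\Pi_N$ onto $\cH_N$ converge strongly to the identity. If $\Pi_N\zeta=\sum_S\one_S\,\partial\hat f_S$, we put $\zeta(xy)=f_S(y)-f_S(x)$ for each side $xy$ of $S$. By (G3), for $\zeta\in\cH$, $F\in\cF$ and every cell $S$ of level at most $N$,
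\begin{equation}\label{eq:iso}
\|\one_S\Pi_N\zeta\|^2=r_N\sum_{xy\in E_N,\ xy\subset S}\zeta(xy)^2,\qquad (\partial F)(xy)=F(y)-F(x).
\end{equation}
In particular $|\zeta(xy)|\le r_N^{-1/2}\|\zeta\|$.

Write $\bF=L^2(0,T;\cF)$ and $\bH=L^2(0,T;\cH)$. We regard $v\in\bH$ as a Borel function of time, and put $\|v\|_\infty=\sup_t\|v_t\|$ and $v^N_t=v_t\one_{\{\|v_t\|\le N\}}$. For $b\in\bH$, let $\bP^b_N$ be the law of the process $(\eta_t)_{t\le T}$ on $\Gamma_N$ generated by $5^N\cL_{b^N_t}$ and started from a given configuration $\eta^N$. If $b=\partial H$ with $\sup_t\cE(H_t)<\infty$, then for large $N$ this is exactly the process of \cite{CHT}. We abbreviate $\bP_N=\bP_N^0$, with expectation $\bE_N$.

Let $W^N_t(xy)$ be the number of particle jumps from $x$ to $y$ up to time $t$, minus the number from $y$ to $x$. The \emph{empirical density} $\pi^N_t$ and the \emph{empirical integrated current} $\W^N_t\in\cH_N$ are given by
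\[
\pi^N_t=\frac1{|V_N|}\sum_{x\in V_N}\eta_t(x)\delta_x,\qquad
\la\W^N_t,\zeta\ra=\frac1{n_N}\sum_{xy\in E_N}W^N_t(xy)\,\zeta(xy),\quad\zeta\in\cH .
\]
Particles are conserved away from $V_0$, so
\begin{equation}\label{eq:cons}
|V_N|\,\la\pi^N_t-\pi^N_0,F\ra=n_N\la\W^N_t,\partial F\ra,\qquad F\in\cF_0 .
\end{equation}

\heading{Hydrodynamic limit and large deviations.}
Assume that $\pi^N_0\to\rho_0\mu$ weakly, where $\rho_0:K\to[0,1]$ is measurable. Let $h$ be the harmonic function with boundary values $\bar\rho_a$, and let $\sigma(s)=2(s(1-s))_+$. The hydrodynamic equation is
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta\rho-\partial^*(\sigma(\rho)b),\qquad \rho|_{t=0}=\rho_0,\qquad \rho_t(a)=\bar\rho_a\quad(a\in V_0),
\end{equation}
where $-\partial^*$ is the adjoint of $\partial$ and $\Delta=\partial^*\partial$. A \emph{weak solution} is a bounded function $\rho$ with $\rho-h\in L^2(0,T;\cF_0)$, $\partial_t\rho\in L^2(0,T;\cF_0^*)$ and initial value $\rho_0$, such that for a.e.\ $t$
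\[
\la\partial_t\rho_t,F\ra=\la-\partial\rho_t+\sigma(\rho_t)b_t,\partial F\ra\qquad\text{for all }F\in\cF_0 .
\]
Such a function belongs to $C([0,T];L^2(\mu))$ \cite[Chapter III, Proposition 1.2]{Showalter}. Whenever a function of $\rho_t$ multiplies a vector field, we use the version of $\rho_t$ that is continuous on $K$.

\begin{theorem}[Joint density-current LLN]\label{thm:LLN}
For every $b\in\bH$, equation \eqref{eq:pde} has a unique weak solution $\rho^b$. Put $\pi^b_t=\rho^b_t\mu$ and $\W^b_t=\int_0^t(-\partial\rho^b_s+\sigma(\rho^b_s)b_s)\,ds$. Then for all $G\in C(K)$, $\zeta\in\cH$ and $\delta>0$,
\[
\limsup_{N\to\infty}\frac1{|V_N|}\log\bP^b_N\Big(\sup_{t\le T}\big\{|\la\pi^N_t-\pi^b_t,G\ra|+|\la\W^N_t-\W^b_t,\zeta\ra|\big\}\ge\delta\Big)<0 .
\]
\end{theorem}

Let $\mathsf E$ be the space of weakly c\`adl\`ag paths $z=(\pi,\W)$, where $\pi_t$ is a sub-probability measure on $K$ and $\W_t\in\cH$. We give it the topology of uniform convergence in $t$ of each $\la\pi_t,G\ra$ and each $\la\W_t,\zeta\ra$. This topology is finer than the corresponding Skorokhod topology. Write $Z^N=(\pi^N,\W^N)$ and $z^b=(\pi^b,\W^b)$.

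Let $\cA\subset\mathsf E$ consist of the paths such that $\pi_t=\rho_t\mu$ with $0\le\rho\le1$ and $\rho-h\in L^2(0,T;\cF_0)$, $\W_t=\int_0^t\dot\W_s\,ds$ with $\dot\W\in\bH$, and
\[
\la\pi_t-\rho_0\mu,F\ra=\la\W_t,\partial F\ra\qquad\text{for all }t\in[0,T],\ F\in\cF_0 .
\]
For $z\in\cA$ and $v\in\bH$ define
\[
J_v(z)=\la\dot\W+\partial\rho,v\ra_\bH-\tfrac12\la\sigma(\rho)v,v\ra_\bH,\qquad I_b(z)=\sup_{v\in\bH}J_v(z)-J_b(z),
\]
and set $I_b=+\infty$ outside $\cA$. Completing the square gives
\begin{equation}\label{eq:square}
I_b(z)=\tfrac12\la\sigma(\rho)^{-1}k,k\ra_\bH,\qquad k=\dot\W+\partial\rho-\sigma(\rho)b,
\end{equation}
where the right side means $\sup_{\varepsilon>0}\frac12\la(\sigma(\rho)+\varepsilon)^{-1}k,k\ra_\bH$.

\begin{theorem}[Joint density-current LDP]\label{thm:LDP}
Let $b\in\bH$, and let $\rho_0$ be bounded away from $0$ and $1$. For closed $\mathcal C\subset\mathsf E$ and open $\mathcal O\subset\mathsf E$,
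\begin{align*}
\limsup_{N\to\infty}\frac1{|V_N|}\log\bP^b_N(Z^N\in\mathcal C)&\le-\inf_{\mathcal C}I_b,\\
\liminf_{N\to\infty}\frac1{|V_N|}\log\bP^b_N(Z^N\in\mathcal O)&\ge-\inf_{\mathcal O}I_b,
\end{align*}
whenever these events are measurable, as they are for Skorokhod closed and open sets.
\end{theorem}

Theorem 1 of \cite{CHT} corresponds to $b=\partial H$ and $\zeta=\partial F$, with $H\in C^1([0,T],{\rm dom}\,\Delta)$ and $F\in{\rm dom}\,\Delta$. The rate function in Theorem 2 of \cite{CHT} corresponds to $b=0$. The statements printed there need the following corrections, which we have made above.
\begin{itemize}
\item \emph{Constants.} The time scale $5^N$ produces a factor $\frac23$, as in \cite{CG}, and we have put it into $r_N$. The normalization of the current is dictated by \eqref{eq:cons}, and its diffusive part is $-\partial\rho$. The mobility is the Bernoulli mean $\sigma$ of $(\eta(x)-\eta(y))^2$, which is twice the function $\chi$ of \cite{CHT}. The functional $J_H$ of \cite{CHT} already has this mobility: by the Gauss--Green formula it is our $J_{\partial H}$.
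\item \emph{Path space.} The measure $\pi^N_t$ is atomic, so it has no density of finite energy. We place the energy condition, in its usual time-integrated form, in the definition of $\cA$.
\item \emph{Test fields.} In \cite{CHT} the rate is written both in the form \eqref{eq:square} and as $\sup_HJ_{\partial H}$. These differ, because not every vector field is a gradient. The first is the rate of the full current. The second is the rate of its gradient part, as we show in Remark \ref{rem:grad}.
\end{itemize}

\heading{Outline of the proof and earlier work.}
The proof announced in \cite{CHT} occupies four papers. The first \cite{ChenMPL} derives a moving particle lemma from the octopus inequality \cite{CLR}. The second \cite{ChenLE} deduces a local ergodic theorem through one-block and two-blocks estimates. The other two, on the evolution equation and on the limit theorems, have not appeared as far as we know. Density limits on the gasket have been proved for the zero-range process \cite{Jara}, the symmetric exclusion process \cite{CG}, and recently for Glauber--Kawasaki dynamics \cite{vMT}. The nonlinear term in \cite{vMT} is again treated by block estimates and the moving particle lemma. We use none of these results. Our proof has three parts.

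\emph{A two-point estimate.} The only nonlinear local function in the problem is $(\eta(x)-\eta(y))^2$. Its expectation is a function of $y\in V_N$, to which we apply (G2). The idea that resistance controls the replacement is due to Chen \cite{ChenMPL,ChenLE}. Replacing one occupation variable at a time is familiar on lattices, see \cite{FL} and the flow lemma of \cite{JM}. We pass to the dynamics by the usual Feynman--Kac argument \cite{KOV,KL}, using a product measure fitted to the reservoirs as in \cite{BDGJL03}.

\emph{A compactness statement.} From events whose probabilities decay at most exponentially we select single trajectories along which the paths and the log-likelihood ratios converge. This is a pathwise relative of the weak convergence method \cite{DE}. It gives the upper bound without a minimax argument, and it gives existence for \eqref{eq:pde} without monotone operators.

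\emph{Uniqueness for square integrable fields.} We use the $L^1$ argument indicated in \cite{CHT}; see \cite{DFG} for uniqueness with $L^2$ controls on the torus. The LLN then follows from the upper bound. The lower bound follows by the change of measure and convex interpolation of \cite{KOV,BDGJL03,BDGJL07}. Since every field in $\bH$ is allowed, paths need not be smoothed.

\heading{Exponential estimates.}
For a probability measure $q$ on $\{0,1\}^{V_N}$, with expectation $q[\,\cdot\,]$, put
\[
d_{xy}=\frac12\sum_\eta|q(\eta^{xy})-q(\eta)|,\qquad
\cD_N(q)=1+r_N\sum_{xy\in E_N}d_{xy}^2+r_N\sum_{a\in V_0}(q[\eta(a)]-\bar\rho_a)^2 .
\]
An exchange across $xy$ changes the probability of any event by at most $d_{xy}$. For a cell $S$, let $\eta^S$ be the average of $\eta$ over $V_N\cap S$.

\begin{lemma}\label{lem:two}
Let $S$ be an $m$-cell, let $N\ge2m$, and let $x\ne y$ be in $V_N\cap S$. For every $q$,
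\[
\big|q\big[(\eta(x)-\eta(y))^2-\sigma(\eta^S)\big]\big|\le Cr_m^{-1/2}\cD_N(q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $p(x,y)=q[(\eta(x)-\eta(y))^2]$. Fix $x$ and a neighbor $x^*$ of $x$. Define $g$ on $V_N$ by $g(y)=p(x,y)$ for $y\ne x$, and $g(x)=g(x^*)$. On an edge $yy'$ not containing $x$ we have $|g(y)-g(y')|\le d_{yy'}$. On an edge $xy$ with $y\ne x^*$, two exchanges give
\[
|g(x)-g(y)|\le|p(x^*,x)-p(x^*,y)|+|p(x^*,y)-p(x,y)|\le d_{xy}+d_{xx^*}.
\]
There are at most three such edges, so $\cE_N(g)\le6\cD_N(q)$. Applying (G2) to $\hat g$, we get
\[
|p(x,y)-p(x,y')|\le Cr_m^{-1/2}\cD_N(q)^{1/2},\qquad y,y'\in (V_N\cap S)\setminus\{x\}.
\]
The function $p$ is symmetric, and any pair of distinct points is turned into any other by at most two changes of one point. So $|p(x,y)-p(x',y')|$ satisfies twice this bound for all $x'\ne y'$ in $V_N\cap S$. Now average over $(x',y')\in(V_N\cap S)^2$. The average of $(\eta(x')-\eta(y'))^2$ is exactly $\sigma(\eta^S)$, and the diagonal has weight at most $3^{m-N}\le r_m^{-1/2}$.
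\end{proof}

For a random variable $X$ and $\gamma>0$ we write $X\prec\gamma$ if $\bE_Ne^{\pm n_NX/\gamma}\le e^{Cn_N}$ for both signs, and $X\prec0$ if $X=0$. Markov's inequality then gives
\begin{equation}\label{eq:tail}
\bP_N(|X|>\kappa\gamma)\le2e^{(C-\kappa)n_N},\qquad\kappa>0 .
\end{equation}

\begin{lemma}\label{lem:FK}
Let $\alpha\in L^2(0,T)$, and let $U_t(\eta)$ be Borel in $t$ with $|q[U_t]|\le C\alpha(t)\cD_N(q)^{1/2}$ for all $q$ and $t$. Then $\int_0^TU_t(\eta_t)\,dt\prec\|\alpha\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the harmonic function with boundary values $\log(\lambda_+/\lambda_-)$, and let $\nu$ be the probability measure with $\nu(\eta)\propto\exp\sum_x\theta(x)\eta(x)$. Take $f\ge0$ such that $q=f^2\nu$ is a probability measure. We first bound $\la f,\cL_0f\ra_\nu$.

For an edge $xy$ put $R=\sum_\eta\sqrt{q(\eta)q(\eta^{xy})}\le1$. By Cauchy--Schwarz, $d_{xy}^2\le1-R^2\le2(1-R)$. The contribution of this edge is
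\[
\sum_\eta\frac{\nu(\eta)+\nu(\eta^{xy})}2f(\eta)f(\eta^{xy})-1\le R\cosh\frac{\theta(x)-\theta(y)}2-1\le C[\theta(x)-\theta(y)]^2-\frac{d_{xy}^2}2 .
\]
The flip at $a\in V_0$ is reversible for $\nu$, so its contribution is
\[
-\sum_{\eta:\,\eta(a)=0}\Big(\sqrt{\lambda_-(a)q(\eta^a)}-\sqrt{\lambda_+(a)q(\eta)}\Big)^2\le-\frac{\lambda_+(a)+\lambda_-(a)}2\,(q[\eta(a)]-\bar\rho_a)^2,
\]
again by Cauchy--Schwarz. Since $5^N=n_Nr_N$ and $\cE_N(\theta)=\cE(\theta)$, summation yields
\begin{equation}\label{eq:form}
\la f,5^N\cL_0f\ra_\nu\le n_N\big(C-C^{-1}\cD_N(q)\big).
\end{equation}

We may assume $\|\alpha\|_{L^2}=1$. The function $f_t(\eta)=\bE_N[\exp(n_N\int_t^TU_s(\eta_s)\,ds)\mid\eta_t=\eta]$ solves $-\partial_tf_t=(5^N\cL_0+n_NU_t)f_t$ with $f_T=1$. Put $q_t=f_t^2\nu/\|f_t\|_{L^2(\nu)}^2$. By \eqref{eq:form}, for a.e.\ $t$,
\[
-\frac d{dt}\log\|f_t\|_{L^2(\nu)}\le n_N\big(q_t[U_t]+C-C^{-1}\cD_N(q_t)\big)\le Cn_N(1+\alpha(t)^2).
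\]
Thus $f_0(\eta^N)\le\nu(\eta^N)^{-1/2}\|f_0\|_{L^2(\nu)}\le e^{Cn_N}$. The same argument applies to $-U$.
\end{proof}

We turn to likelihood ratios. For bounded $v\in\bH$ put $\xi_t(xy)=(\eta_t(x)-\eta_t(y))v_t(xy)$ and
\begin{gather*}
M_N(v)=\int_0^T\la v_t,d\W^N_t\ra+\int_0^T\la v_t,\partial\hat\eta_t\ra\,dt,\\
B_N(v)=r_N\int_0^T\sum_{xy\in E_N}\xi_t(xy)^2\,dt,\qquad
B_{N,m}(v)=\int_0^T\sum_{m\text{-cells }S}\sigma(\eta_t^S)\,\|\one_S\Pi_Nv_t\|^2\,dt .
\end{gather*}
By \eqref{eq:iso}, $B_N(v)\le\|v\|_\bH^2$ and $\la v_t,\partial\hat\eta_t\ra=-r_N\sum_{xy}\xi_t(xy)$. By Girsanov's formula for jump processes, the law of the process generated by $5^N\cL_{v_t}$ therefore has density
\begin{equation}\label{eq:gir}
\exp\Big\{n_NM_N(v)-n_Nr_N\int_0^T\sum_{xy\in E_N}\big(e^{\xi_t(xy)}-1-\xi_t(xy)\big)\,dt\Big\}
\end{equation}
with respect to $\bP_N$. This density has mean one, and $0\le e^\xi-1-\xi\le\xi^2$ for $|\xi|\le1$. Hence
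\begin{equation}\label{eq:gauss}
\bE_Ne^{n_NM_N(v)}\le e^{n_N\|v\|_\bH^2}\qquad\text{if }\|v\|_\infty\le r_N^{1/2}.
\end{equation}
For arbitrary $v\in\bH$ let $J^N_v=n_N^{-1}\log(d\bP^v_N/d\bP_N)$, given by \eqref{eq:gir} with $v^N$ in place of $v$. Then $|\xi|\le Nr_N^{-1/2}\to0$, so uniformly over trajectories
\begin{equation}\label{eq:JN}
J^N_v=M_N(v^N)-\tfrac12B_N(v^N)+o(1).
\end{equation}
Moreover $2J^N_v\le M_N(2v^N)$. By Cauchy--Schwarz and \eqref{eq:gauss}, for large $N$ and every event $A$,
\begin{equation}\label{eq:compare}
\bP^v_N(A)\le e^{2n_N\|v\|_\bH^2}\,\bP_N(A)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:list}
Let $L\in\bF^*$, $a\in V_0$ and $t\in[0,T]$, and let $v\in\bH$ be bounded. Then
\begin{itemize}
\item[\rm(a)] $L(\hat\eta)\prec\|L\|$, where $\hat\eta=(\hat\eta_s)_{s\le T}\in\bF$;
\item[\rm(b)] $\int_0^t(\eta_s(a)-\bar\rho_a)\,ds\prec r_N^{-1/2}$;
\item[\rm(c)] $B_N(v)-B_{N,m}(v)\prec r_m^{-1/2}\|v\|_\infty^2$ for $N\ge2m$;
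\item[\rm(d)] $M_N(v)\prec\|v\|_\bH+r_N^{-1/2}\|v\|_\infty$;
\item[\rm(e)] the number of jumps along edges in a given time interval of length $15^{-N}T$ is $\prec n_N$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a)--(c) are cases of Lemma \ref{lem:FK}. For (a), write $L(f)=\int_0^T\la g_s,f_s\ra_\cF\,ds$ and $u(x)=q[\eta(x)]$. Then $q[\hat\eta]=\hat u$, and $\|\hat u\|_\cF^2\le\cD_N(q)$ because $|u(x)-u(y)|\le d_{xy}$. So we may take $\alpha(s)=\|g_s\|_\cF$. For (b), use the boundary term of $\cD_N$. For (c), sum the bound of Lemma \ref{lem:two} over the edges with weights $r_Nv_s(xy)^2$, whose total is at most $\|v\|_\infty^2$. Part (d) is \eqref{eq:gauss} after scaling. In (e), the number of jumps is dominated by a Poisson variable of mean $5^N|E_N|\,15^{-N}T=3T$.
\end{proof}

\heading{Limits of trajectories.}
By \eqref{eq:tail}, exponentially many of these estimates can be imposed at once. The next proposition uses this to reduce the passage to the limit to a deterministic argument.

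\begin{proposition}\label{prop}
Let $b,v\in\bH$, and let $A_N$ be events with $c=-\limsup_Nn_N^{-1}\log\bP^b_N(A_N)<\infty$. Along a subsequence there are trajectories $\omega_N\in A_N$ and a path $z\in\cA$ such that
\[
Z^N(\omega_N)\to z,\qquad J^N_b(\omega_N)\to J_b(z),\qquad J^N_v(\omega_N)\to J_v(z),\qquad I_b(z)\le c .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: selection.} Pass to a subsequence on which $\bP^b_N(A_N)=e^{-c_Nn_N}$ with $c_N\to c$. Fix countable dense sets of times $t\in[0,T]$, functions $G\in C(K)$ and fields $\zeta\in\cH$. Let $\Lambda$ be a countable dense $\mathbb Q$-linear subspace of $\bF^*$ which contains, for these $t,G,\zeta$ and for $a\in V_0$, the functionals
\begin{equation}\label{eq:funct}
f\mapsto\int_0^tf_s(a)\,ds,\qquad f\mapsto\int_0^t\!\!\int_KGf_s\,d\mu\,ds,\qquad f\mapsto\int_0^t\la\zeta,\partial f_s\ra\,ds .
\end{equation}
Let $\cV\subset\bH$ be a countable set which contains $b$, $v$ and the fields $\one_{(0,t]}\zeta$, and whose bounded members are dense in $\bH$.

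Enumerate the following cases of Lemma \ref{lem:list}: (a) for $L\in\Lambda$; (b) for $a\in V_0$ and the chosen $t$; (c) for bounded $w\in\cV$ and $m\ge0$; and (d) for the finite sums $\sum_i\beta_iw_i^N$ with $\beta_i\in\mathbb Q$ and $w_i\in\cV$. At level $N$ keep the first $N$ entries, omitting those of type (c) with $2m>N$.

We add further cases to obtain equicontinuity. Divide $[0,T]$ into $15^N$ equal intervals, and choose a $\frac12$-net of the unit sphere of $\cH_N$ with at most $5^{2\cdot3^N}$ points. Add (e) for each interval. For all grid points $s<t$ and all $\zeta$ in the net, add (d) for $\one_{(s,t]}\zeta$ and (a) for $f\mapsto\la\one_{(s,t]}\zeta,\partial f\ra_\bH$.

For large $N$ we now have at most $e^{3n_N}$ relations $X\prec\gamma$. Let $\Omega_N$ be the event that $|X|\le\kappa\gamma$ for all of them. By \eqref{eq:tail} and \eqref{eq:compare} we can fix $\kappa$ so that $\bP^b_N(\Omega_N^c)\le e^{-(c+1)n_N}$ for large $N$. Also, $e^{n_N(J^N_w-J^N_b)}$ has $\bP^b_N$-mean one, so
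\[
\bP^b_N\big(J^N_w-J^N_b>c_N+1/N\big)\le e^{-n_N/N}\,\bP^b_N(A_N).
\]
Since $Ne^{-n_N/N}\to0$, for large $N$ there is a trajectory $\omega_N\in A_N\cap\Omega_N$ on which
\begin{equation}\label{eq:cost}
J^N_w-J^N_b\le c_N+1/N\qquad\text{for the first $N$ elements $w$ of $\cV$.}
\end{equation}
From now on every quantity is evaluated at $\omega_N$, and we pass to further subsequences freely.

\emph{Step 2: convergence of the paths.} For grid points $s<t$ and $\zeta$ in the net,
\[
|\la\W^N_t-\W^N_s,\zeta\ra|=\big|M_N(\one_{(s,t]}\zeta)-\la\one_{(s,t]}\zeta,\partial\hat\eta\ra_\bH\big|\le\kappa\big(2\sqrt{t-s}+r_N^{-1/2}\big).
\]
The norm on $\cH_N$ is at most twice the maximum over the net. A grid interval contains at most $\kappa n_N$ jumps along edges, and each moves $\W^N$ by at most $n_N^{-1}r_N^{-1/2}$. Therefore
\[
\|\W^N_t-\W^N_s\|\le4\kappa\big(\sqrt{t-s}+r_N^{-1/2}\big)\qquad\text{for all }0\le s\le t\le T.
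\]
Balls in $\cH$ are weakly compact and metrizable. By the Arzel\`a--Ascoli argument, $\W^N_t$ converges weakly, uniformly in $t$, to a continuous path $\W_t$.

By \eqref{eq:cons}, $\la\pi^N_t,F\ra\to\la\rho_0\mu,F\ra+\la\W_t,\partial F\ra$ uniformly in $t$ for $F\in\cF_0$. The measure $\pi^N_t$ is dominated by the uniform distribution on $V_N$, which converges to $\mu$. Thus $\limsup_N\sup_t|\la\pi^N_t,G-F\ra|\le\|G-F\|_{L^1(\mu)}$ for every $G\in C(K)$. As $\cF_0$ is dense in $L^1(\mu)$, it follows that $Z^N$ converges in $\mathsf E$ to a continuous path $z=(\pi,\W)$. This path satisfies $\pi_t\le\mu$ and the conservation law in the definition of $\cA$.

\emph{Step 3: the linear terms.} By (a), (d) and a diagonal argument, $L(\hat\eta)$ converges for every $L\in\Lambda$, and $M_N(w^N)$ converges for every $w\in\cV$. The limits satisfy
\[
\big|\lim L(\hat\eta)\big|\le\kappa\|L\|,\qquad
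\Big|\sum_i\beta_i\lim M_N(w_i^N)\Big|\le\kappa\Big\|\sum_i\beta_iw_i\Big\|_\bH .
\]
They therefore extend to bounded linear functionals on $\bF^*$ and on $\bH$. So there are $\rho\in\bF$ and $j\in\bH$ with
\begin{equation}\label{eq:linear}
L(\hat\eta)\to L(\rho)\quad(L\in\Lambda),\qquad M_N(w^N)\to\la j,w\ra_\bH\quad(w\in\cV).
\end{equation}
We identify them with the functionals \eqref{eq:funct}. The first, together with (b), gives $\rho_t(a)=\bar\rho_a$ for a.e.\ $t$. The second gives $\pi_t=\rho_t\mu$ for a.e.\ $t$, because $\int G\hat\eta_t\,d\mu-\la\pi^N_t,G\ra\to0$ uniformly by the mean value property in (G1). The third, together with $w=\one_{(0,t]}\zeta$, gives $\W_t=\int_0^t(j_s-\partial\rho_s)\,ds$. Hence $z\in\cA$ and $j=\dot\W+\partial\rho$.

\emph{Step 4: the quadratic term.} Put $B(w)=\la\sigma(\rho)w,w\ra_\bH$, and let $w\in\cV$ be bounded. A cell $S$ has finite boundary in $K$, so $\eta^S_t\to\pi_t(S)/\mu(S)$. By dominated convergence,
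\[
\lim_{N\to\infty}B_{N,m}(w)=\int_0^T\sum_{m\text{-cells }S}\sigma\Big(\frac1{\mu(S)}\int_S\rho_t\,d\mu\Big)\|\one_Sw_t\|^2\,dt .
\]
As $m\to\infty$ the right side tends to $B(w)$, since $\rho_t$ is continuous for a.e.\ $t$. Now (c) shows that $B_N(w)\to B(w)$. The seminorms $B_N^{1/2}$ and $B^{1/2}$ are dominated by $\|\cdot\|_\bH$, so by density $B_N(w^N)\to B(w)$ for every $w\in\bH$.

With \eqref{eq:JN} and \eqref{eq:linear} this gives $J^N_w\to J_w(z)$ for all $w\in\cV$. By \eqref{eq:cost}, $J_w(z)-J_b(z)\le c$ for $w\in\cV$. Since $w\mapsto J_w(z)$ is continuous on $\bH$, we conclude that $I_b(z)\le c$.
\end{proof}

\heading{Uniqueness for the semilinear equation.}
Existence will come from Proposition \ref{prop}, so we need only the following.

\begin{lemma}\label{lem:pde}
For $b\in\bH$, equation \eqref{eq:pde} has at most one weak solution. If $b=0$, and if $\rho_0$ and the $\bar\rho_a$ take values in $[\varepsilon_0,1-\varepsilon_0]$, then so does the solution.
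\end{lemma}

\begin{proof}
Let $u$ be a weak solution or the difference of two. Let $\Phi\in C^2(\mathbb R)$, with $\Phi''$ bounded and $\Phi'$ vanishing at the boundary values of $u$. Then
\begin{equation}\label{eq:chain}
\int_K\Phi(u_t)\,d\mu-\int_K\Phi(u_0)\,d\mu=\int_0^t\la\partial_su_s,\Phi'(u_s)\ra\,ds .
\end{equation}
Indeed, this holds for the time mollifications $u^k$ of $u$, extended by reflection. It passes to the limit because $u^k\to u$ in $C([0,T];L^2(\mu))$, $\partial_tu^k\to\partial_tu$ in $L^2(0,T;\cF_0^*)$, and $\Phi'(u^k)$ is bounded in $L^2(0,T;\cF_0)$ and hence converges weakly there to $\Phi'(u)$.

Let $u=\rho-\tilde\rho$ be the difference of two solutions, and take $\Phi(x)=\sqrt{x^2+\varepsilon^2}$. Then $\Phi''>0$ and $x^2\Phi''(x)\le\varepsilon$. The function $g=\sigma(\rho)-\sigma(\tilde\rho)$ satisfies $|g|\le2|u|$. So the integrand on the right of \eqref{eq:chain} is
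\[
\la-\partial u_s+g_sb_s,\Phi''(u_s)\partial u_s\ra\le\tfrac14\la\Phi''(u_s)g_s^2\,b_s,b_s\ra\le\varepsilon\|b_s\|^2 .
\]
Thus $\int|u_t|\,d\mu\le\varepsilon(1+\|b\|_\bH^2)$ for every $\varepsilon>0$, and $u=0$.

For the second claim take $u=\rho$ and a convex $\Phi\ge0$ that vanishes exactly on $[\varepsilon_0,1-\varepsilon_0]$. The integrand is $-\la\Phi''(\rho_s)\partial\rho_s,\partial\rho_s\ra\le0$, so $\Phi(\rho_t)=0$.
\end{proof}

\heading{Proofs of the limit theorems.}
Since $n_N/|V_N|\to1$, we may use $n_N$ as the speed. Let $\mathcal C\subset\mathsf E$ be closed. Proposition \ref{prop}, applied to $A_N=\{Z^N\in\mathcal C\}$, gives
\begin{equation}\label{eq:upper}
c=-\limsup_{N\to\infty}\frac1{n_N}\log\bP^b_N(Z^N\in\mathcal C)<\infty\quad\Longrightarrow\quad I_b(z)\le c\ \text{ for some }z\in\mathcal C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
By \eqref{eq:square}, $I_b(z)=0$ if and only if $z\in\cA$ and $\dot\W=-\partial\rho+\sigma(\rho)b$. In that case the conservation law says that $\rho$ is a weak solution of \eqref{eq:pde}. Taking $\mathcal C=\mathsf E$ in \eqref{eq:upper} shows that $I_b$ has a zero. So a weak solution exists. By Lemma \ref{lem:pde} it is unique, and $z^b$ is the only zero of $I_b$. The event in the theorem is $\{Z^N\in\mathcal C\}$ for a closed set $\mathcal C$ that does not contain $z^b$. For this set, \eqref{eq:upper} rules out $c=0$.
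\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The upper bound is \eqref{eq:upper}. For the lower bound, fix $z\in\mathcal O$ with $I_b(z)<\infty$. We must show that $\liminf_Nn_N^{-1}\log\bP^b_N(Z^N\in\mathcal O)\ge-I_b(z)$.

Suppose first that the density $\rho$ of $z$ is bounded away from $0$ and $1$. Then $v=\sigma(\rho)^{-1}(\dot\W+\partial\rho)$ belongs to $\bH$, and $I_v(z)=0$. Hence $z=z^v$ and $I_b(z)=J_v(z)-J_b(z)$. For $\delta>0$ let
\[
A_N=\{Z^N\in\mathcal O,\ J^N_v-J^N_b<I_b(z)+\delta\}.
\]
We claim that $\bP^v_N(A_N)\to1$. Otherwise Proposition \ref{prop}, with $b$ and $v$ interchanged, applies to the complements $A_N^c$ with $c=0$. It produces trajectories outside $A_N$ along which $Z^N\to z^v=z$ and $J^N_v-J^N_b\to I_b(z)$, which is impossible. The required bound now follows, as $\delta\downarrow0$, from
\[
\bP^b_N(Z^N\in\mathcal O)\ge\int_{A_N}e^{-n_N(J^N_v-J^N_b)}\,d\bP^v_N\ge e^{-n_N(I_b(z)+\delta)}\,\bP^v_N(A_N).
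\]

In general put $z_\varepsilon=(1-\varepsilon)z+\varepsilon z^0\in\cA$, where $z^0$ is the hydrodynamic path for the zero field. For small $\varepsilon>0$ this path lies in $\mathcal O$, and its density is bounded away from $0$ and $1$ by Lemma \ref{lem:pde}. Since $\dot\W^0+\partial\rho^0=0$, and $\sigma$ is concave and nonnegative on $[0,1]$, we have $J_w(z_\varepsilon)\le(1-\varepsilon)J_w(z)$ for all $w\in\bH$. Also $J_b(z_\varepsilon)\to J_b(z)$. Hence $\limsup_{\varepsilon\downarrow0}I_b(z_\varepsilon)\le I_b(z)$, and the first case applied to $z_\varepsilon$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:grad}
Let $P$ be the orthogonal projection of $\cH$ onto $\partial\cF$. The map $(\pi,\W)\mapsto(\pi,P\W)$ is continuous. So under $\bP_N$ the pair $(\pi^N,P\W^N)$ satisfies both bounds of Theorem \ref{thm:LDP}, with rate equal to the infimum of $I_0$ over the fibers of this map. On the fiber through $z\in\cA$, that infimum is the quantity $\ell=\sup_HJ_{\partial H}(z)$ of \cite{CHT}, where $H$ runs over the dense subspace $C^1([0,T],{\rm dom}\,\Delta)$ of $\bF$.

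Indeed, $J_{\partial H}$ depends only on $(\pi,P\W)$, so the infimum is at least $\ell$. If $\ell<\infty$, the functional $w\mapsto\la\dot\W+\partial\rho,w\ra_\bH$ is bounded on gradient fields by the seminorm $(2\ell\,\la\sigma(\rho)w,w\ra_\bH)^{1/2}$. By Hahn--Banach it extends to $\bH$ with the same bound, and the extension is represented by some $j\in\bH$. The path with density $\rho$ and current $\int_0^t(j_s-\partial\rho_s)\,ds$ lies in the same fiber and has $I_0\le\ell$.
\end{remark}

\heading{Perspectives.}
The singularity of the energy measures with respect to $\mu$ is named in \cite{CHT} as the main obstacle. It does not affect the argument above, because Lemma \ref{lem:two} is uniform over edges and can therefore be summed against any weights of bounded total mass. What the proof does need is that small cells have small resistance diameter. Two questions remain open to this method.
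\begin{itemize}
\item Can it be carried out on the planar Sierpinski carpet, where a resistance estimate holds but there is no exact analog of the spaces $\cH_N$?
\item Can Lemma \ref{lem:two} be sharpened enough to describe the Gaussian fluctuations around $z^b$?
\end{itemize}

\end{document}
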